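# The sharp smoothness in Stampfli's resolvent criterion for normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth a curve must be in order that an operator with spectrum on it, whose resolvent is bounded by the reciprocal of the distance to the curve, be normal. For a regular modulus of continuity $\omega$, this holds on all curves of class $C^{1,\omega}$ if and only if $\int_0 \omega(t)^{-2}dt=\infty$. In particular, the $C^2$ hypothesis in Stampfli's theorem can be lowered to $C^{3/2}$, and to no smaller Hölder exponent. The theorem also holds on every Weil–Petersson curve. The same methods answer a question of Dritschel, Estévez and Yakubovich on the size of the spectrum.

## 1. Introduction

Let $\Gamma\subset\mathbb C$ be a Jordan curve and put $d(\lambda)=\operatorname{dist}(\lambda,\Gamma)$. A normal operator $T$ with spectrum in $\Gamma$ satisfies
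$$\|(T-\lambda)^{-1}\|\le \frac1{d(\lambda)} \tag{1}$$
off $\Gamma$. The converse was proved by Nieminen [7] for the real line, by Donoghue [4] for the circle, and by Stampfli [13] in 1969 for curves of class $C^2$. Let us call $\Gamma$ a *Stampfli curve* if every bounded Hilbert space operator $T$ with $\sigma(T)\subset\Gamma$ which satisfies (1) on $U\setminus\Gamma$, for some neighborhood $U$ of $\Gamma$, is normal.

For general spectra such an estimate does not imply normality; see [12] and [10]. A $C^2$ curve is touched at each point, from both sides, by discs of a fixed radius, and this property is lost below $C^{1,1}$. For rougher curves, the closest result we know is the following theorem of Dritschel, Estévez and Yakubovich [5, Theorem 1], whose conclusion is similarity.

**Theorem A.** *Let $\Gamma$ be of class $C^{1+\alpha}$, $0<\alpha<1$, let $\Omega$ be the domain it bounds, and let $\sigma(T)\subset\Gamma$. Suppose that (1) holds on $U\setminus\overline\Omega$ for a neighborhood $U$ of $\Gamma$, and that $\|(T-\lambda)^{-1}\|\le C/d(\lambda)$ on $\Omega$. Then $T$ is similar to a normal operator.*

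Here we find the exact smoothness needed for normality itself. A *regular modulus* is a positive function $\omega$ on $(0,\infty)$ such that $t^{-\alpha_0}\omega(t)$ is nondecreasing and $t^{-\alpha_1}\omega(t)$ is nonincreasing, for some $0<\alpha_0\le\alpha_1<1$. Let $\gamma$ be the arc length parametrization of $\Gamma$. The curve is of class $C^{1,\omega}$ if $|\gamma'(s)-\gamma'(s')|\le C\omega(|s-s'|)$.

**Theorem 1.** *Let $\omega$ be a regular modulus. Every Jordan curve of class $C^{1,\omega}$ is a Stampfli curve if and only if*
$$\int_0^1\frac{dt}{\omega(t)^2}=\infty. \tag{2}$$
*If the integral converges, there are a curve $\Gamma$ of this class and a non-normal operator $T$ with $\sigma(T)=\Gamma$ for which equality holds in (1) on $\mathbb C\setminus\Gamma$.*

Thus Stampfli's theorem holds in the class $C^{1+\alpha}$ exactly when $\alpha\ge1/2$. For $\omega(t)=t^{1/2}\log^b(1/t)$ near $0$, it holds exactly when $b\le1/2$.

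A second result applies to curves which need not be $C^1$. Recall that a rectifiable Jordan curve is *chord-arc* if the shorter arc between any two of its points has length at most a constant times their distance. The *Weil–Petersson curves* are the chord-arc curves with $\gamma$ in the Sobolev space $H^{3/2}$; see Bishop [2] for this and many other descriptions.

**Theorem 2.** *Every Weil–Petersson curve is a Stampfli curve. More generally, so is every chord-arc curve whose unit tangent $\tau=\gamma'$ satisfies*
$$\int|\tau(s+h)-\tau(s)|^2\,ds=o(|h|),\qquad h\to0. \tag{3}$$

In (3) one cannot replace $o$ by $O$, and $H^{3/2}$ cannot be replaced by $H^{s}$ for any $s<3/2$; see Section 8.

In [5, Section 6] it is asked how small the spectrum of a non-normal operator satisfying the hypotheses of Theorem A can be. We answer this in terms of the Hausdorff measures $\mathcal H^p$.

**Theorem 3.** *Let $0<\alpha<1$, and let $\Gamma$ be of class $C^{1+\alpha}$.*

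1. *If a non-normal operator $T$ satisfies the hypotheses of Theorem A, then $\mathcal H^{\min(1,2\alpha)}(\sigma(T))>0$.*
2. *Every compact subset of $\Gamma$ of positive length is the spectrum of such an operator.*
3. *For each $\alpha<1/2$ there are a curve of class $C^{1+\alpha}$ and a non-normal $T$ with spectrum on it, satisfying (1) off the curve, such that $\mathcal H^{2\alpha}(\sigma(T))<\infty$.*

So for $\alpha\ge1/2$ the possible spectra are precisely the compact sets of positive length. For the circle, part 1 is also a consequence of a theorem of Andô and Takahashi [1] on $\rho$-contractions. In a different direction, Chalmoukis, Tsikalas and Yakubovich [3] keep the circle, relax the constant $1$ in (1), and study similarity to a contraction.

The exponent $3/2$ arises as follows. An arc of length $t$ can be squeezed between two discs of radius about $t/\omega(t)$. We show that this makes the self-commutator $[T^*,T]=T^*T-TT^*$ of size $O(\omega(t))$ on the spectral subspace of the arc. These bounds add in squares, and there are about $1/t$ arcs, so what matters is $\omega(t)^2/t$. The endpoint and the integral (2) come from a better estimate at the points where a disc actually touches the curve.

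The paper is organized as follows. Section 2 contains the basic inequality, and Theorem 2 is deduced from it in Section 3. In Section 4 we attach a measure to a non-normal operator. The two halves of Theorem 1 are proved in Sections 5 and 6, and Theorem 3 in Section 7. Section 8 contains some comments and examples. The letters $C,c$ denote positive constants that do not depend on the point, vector or scale under consideration.

## 2. Discs that miss the curve

Let $\sigma(T)\subset\Gamma$. Given $\zeta\in\Gamma$ and a complex number $\theta\ne0$, we write
$$w=\frac{z-\zeta}\theta,\qquad S=\frac{T-\zeta}\theta,\qquad \operatorname{Im}S=\frac{S-S^*}{2i}.$$
The second part of the next lemma quantifies a classical observation: an approximate eigenvector for which (1) is nearly attained is also an approximate eigenvector of $T^*$.

**Lemma 4.** *Let $r>0$ and $t\ge0$. Suppose that $2r\operatorname{Im}w\le|w|^2+t^2$ for all $z\in\Gamma$, and that (1) holds at $\lambda=\zeta+ir\theta$ if this point is not on $\Gamma$. Then*
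$$Q:=S^*S-2r\operatorname{Im}S+t^2\ge0.$$
*If moreover $|\theta|=1$ and $r,t\le1$, then for every vector $u$,*
$$r^2\|[T^*,T]u\|^2\le C\big(\|Su\|^2+t^2\|u\|^2+r|\operatorname{Im}\langle Su,u\rangle|\big). \tag{4}$$

*Proof.* We have $Q=(S-ir)^*(S-ir)-(r^2-t^2)$, which is positive if $r\le t$. If $r>t$, the hypothesis says that $|w-ir|^2\ge r^2-t^2$ on $\Gamma$, and (1) gives $Q\ge0$.

Positivity implies $\|Qu\|^2\le\|Q\|\langle Qu,u\rangle$. Since $Qu=S^*Su+ir(S-S^*)u+t^2u$, we also have
$$r\|S^*u\|\le\|Qu\|+C\|Su\|+t^2\|u\|.$$
Finally, $\|[T^*,T]u\|=\|[S^*,S]u\|\le\|S\|(\|Su\|+\|S^*u\|)$. These three inequalities give (4). ∎

Suppose now that $\Gamma$ is of class $C^{1,\omega}$ and that $\theta$ is a unit tangent at $\zeta$. For $z\in\Gamma$ and $0<t\le1$,
$$|\operatorname{Im}w|\le C|w|\,\omega(|w|)\le C\frac{\omega(t)}t(|w|^2+t^2).$$
Assume that (1) holds near $\Gamma$ on the side to which $i\theta$ points. Then Lemma 4 applies with $r=ct/\omega(t)$, for a small constant $c$, and yields
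$$\operatorname{Im}\langle Su,u\rangle\le C\frac{\omega(t)}t\big(\|Su\|^2+t^2\|u\|^2\big). \tag{5}$$
If (1) holds on both sides, we may replace $\theta$ by $-\theta$, and (5) holds for $|\operatorname{Im}\langle Su,u\rangle|$.

## 3. The proof of Theorem 2

If $\tau\in H^{1/2}$, then (3) follows from Parseval's identity and dominated convergence. So assume (3), and let $T$ satisfy (1) on $U\setminus\Gamma$. We regard $\gamma$ as periodic, and integrals in $s$ are over one period.

Fix a nonnegative $\chi\in C_c^\infty(-1,1)$ with integral $1$. For small $t>0$ put
$$\theta(s)=\int\tau(s+tv)\chi(v)\,dv,\qquad \beta(s)=t+\int_{\mathbb R}|\tau(s+tv)-\theta(s)|\,\frac{dv}{1+v^2},$$
and $e=\beta+|\tau-\theta|$. By (3), the quantity $t^{-1/2}\|\tau(\cdot+tv)-\theta\|_{L^2}$ tends to $0$ for each $v$, and it is at most $C(1+|v|)^{1/2}$. By Minkowski's inequality and dominated convergence,
$$\delta^2:=\frac1t\int e^2\,ds\to0\qquad(t\to0).$$
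The definitions give $\big||\theta|-1\big|+t|\theta'|\le C\beta$, and $\beta(s)\le C\beta(s')$ when $|s-s'|\le t$. The latter implies $\sup\beta\le C\delta$.

Fix $s$, and define $w$ and $S$ using $\zeta=\gamma(s)$ and $\theta=\theta(s)$. For $z=\gamma(s+v)$ we have $|w-v|\le C\beta\,(t+v^2/t)$. If $|v|$ is at most half the period, the chord-arc condition gives $|v|\le C|w|$. Hence
$$2r|\operatorname{Im}w|\le|w|^2+t^2\quad\text{on }\Gamma,\qquad r=ct/\beta(s).$$
Here $r\le c$, and $r\ge2t$ when $t$ is small. In particular the points $\lambda_\pm(s)=\gamma(s)\pm it\theta(s)$ are not on $\Gamma$. Put
$$R_\pm=(S\mp it)^{-1}=\theta\,(T-\lambda_\pm)^{-1},\qquad q(u)=\big(\|Su\|^2+t^2\|u\|^2\big)^{1/2}.$$

If $c$ is small, Lemma 4 applies to both $\theta$ and $-\theta$. It gives $2r|\operatorname{Im}\langle Su,u\rangle|\le q(u)^2$, and therefore $2r|\langle(\operatorname{Im}S)u,u'\rangle|\le q(u)q(u')$. It also follows that $\|(S\mp it)u\|^2\ge q(u)^2/2$, that is, $q(R_\pm x)\le\sqrt2\|x\|$. Since $R_-^*-R_+=2iR_-^*(\operatorname{Im}S)R_+$, we obtain
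$$\|tR_--tR_+^*\|\le 2t/r\le C\beta. \tag{6}$$

As in the criteria of Naboko [6] and Van Casteren [14], we now compare the resolvents on the two sides of $\Gamma$. The closed curves $\lambda_\pm$ miss the connected set $\Gamma$, so Cauchy's formula gives
$$\frac1{2\pi i}\int\big(\lambda_+'(T-\lambda_+)^{-1}-\lambda_-'(T-\lambda_-)^{-1}\big)\,ds=\kappa I,$$
where the integer $\kappa$ is a difference of winding numbers and does not depend on $T$. We have
$$\lambda_\pm'=\theta(1+O(e)),\qquad R_+-R_-=2itR_-R_+,\qquad R_-=(I-2itR_-)R_+.$$
Therefore
$$\pi\kappa I=\int\big(tR_-+Y(s)\big)R_+\,ds,\qquad\|Y(s)\|\le Ce(s). \tag{7}$$
Put $\Phi(x)^2=t\int\|R_+x\|^2ds$. By (6), (7) and the Cauchy–Schwarz inequality,
$$\big|\pi\kappa\|x\|^2-\Phi(x)^2\big|\le C\delta\,\Phi(x)\|x\|.$$
This applies in particular to the scalar operator given by a point $\gamma(s_0)$. For that operator $\|R_+\|^{-2}\asymp(s-s_0)^2+t^2$, so $\Phi(1)\asymp1$. Hence $1\le\kappa\le C$ for small $t$. Returning to $T$, we conclude that $\Phi(x)\le C\|x\|$.

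Finally, $SR_-$ and $S^*R_+^*$ are uniformly bounded. By (6), both $tSR_-$ and $tS^*R_-$ therefore have norm at most $C\beta$. Hence $\|[T^*,T]\,tR_-\|\le C\beta$, and (7) gives
$$\|[T^*,T]x\|\le C\int e\,\|R_+x\|\,ds\le C\delta\|x\|.$$
Letting $t\to0$, we see that $T$ is normal. ∎

## 4. A measure attached to a non-normal operator

We shall need Theorem A. Its proof in [5] passes through a result that assumes exterior tangent discs of a fixed radius. Our curves need not have such discs, so we derive it instead from [5, Theorem 10].

Let $\psi$ be a conformal map of $\{|w|>1\}$ onto the exterior of a $C^{1+\alpha}$ curve $\Gamma$, fixing $\infty$. By the Kellogg–Warschawski theorem [8, Theorem 3.6], $\psi'$ is Hölder $\alpha$ and nonzero up to the boundary. For the curves $\gamma_s=\psi(e^s\mathbb T)$, the theorem from [5] reads as follows.

**Theorem B.** *Suppose that $\sigma(T)\subset\Gamma$, that $\|(T-\lambda)^{-1}\|\le C/d(\lambda)$ on $\Omega$, and that for all $x$ and $0<s\le1$,*
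$$\int_{\gamma_s}\big(\|(T-\lambda)^{-1}x\|^2+\|(T^*-\bar\lambda)^{-1}x\|^2\big)\,|d\lambda|\le\frac Cs\|x\|^2.$$
*Then $T$ is similar to a normal operator.*

*Proof of Theorem A.* Put $G=\log|\psi^{-1}|$, $R=(T-\lambda)^{-1}$, $f(\lambda)=G(\lambda)\|Rx\|^2$ and $v=R^2x$. Since $G$ is harmonic,
$$\tfrac14\Delta f=G\|v\|^2+2\operatorname{Re}\big(\partial G\,\langle(T-\lambda)v,v\rangle\big).$$
Let $\lambda=\zeta+it\theta$ be an exterior point near $\Gamma$, where $\zeta$ is a nearest point of $\Gamma$ and $t=d(\lambda)$. With $\rho=|\nabla G(\zeta)|$,
$$G(\lambda)=\rho t+O(t^{1+\alpha}),\qquad 2\partial G(\lambda)=\rho/(i\theta)+O(t^\alpha).$$
Also $t\|v\|\le\|Rx\|$ and $\|Sv\|\le2\|Rx\|$. By (5),
$$\tfrac14\Delta f=\rho\operatorname{Im}\langle Sv,v\rangle+O(t^{\alpha-1})\|Rx\|^2\le CG^{\alpha-2}f.$$
Thus $\mathcal M(s)=\int_0^{2\pi}f(\psi(e^{s+iy}))\,dy$ satisfies $\mathcal M''(s)\le Cs^{\alpha-2}\mathcal M(s)$ on some interval $(0,s_0]$. Taylor's formula at $s_0$ gives
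$$\mathcal M(s)\le C\|x\|^2+C\int_s^{s_0}y^{\alpha-1}\mathcal M(y)\,dy,$$
so $\mathcal M(s)\le C\|x\|^2$ by Gronwall's lemma. The same argument applies to $T^*$ and the reflected curve, and Theorem B finishes the proof. ∎

Suppose now that $T=XNX^{-1}$, where $N$ is normal with spectral measure $E$. For a Borel set $B$ put $H(B)=X\operatorname{ran}E(B)$. If $B$ lies in the disc $D(\zeta,t)$, then $\|(T-\zeta)u\|\le Ct\|u\|$ on $H(B)$.

If $T$ is not normal, choose $y$ with $[T^*,T]y\ne0$, and put
$$\nu(B)=\|E(B)X^*[T^*,T]y\|^2.$$
This is a nonzero measure on $\sigma(T)$. By duality,
$$\nu(B)\le C\sup\big\{\|[T^*,T]u\|^2:\ u\in H(B),\ \|u\|\le1\big\}. \tag{8}$$

**Lemma 5.** *Let $\Gamma$ be of class $C^{1,\omega}$, and let $T$ be a non-normal operator with $\sigma(T)\subset\Gamma$ satisfying (1) on $U\setminus\Gamma$. There are a nonzero measure $\nu$ on $\Gamma$ and $r_0>0$ such that*
$$\nu(D(\zeta,t))\le C\omega(t)^2,\qquad\zeta\in\Gamma,\ 0<t\le1. \tag{9}$$
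*If $\zeta$ is on the boundary of an open disc of radius $r\le r_0$ which misses $\Gamma$, then also*
$$\nu(D(\zeta,t))\le C\Big(\frac{t^2}{r^2}+\frac{t\,\omega(t)}r\Big). \tag{10}$$

*Proof.* By Theorem A with $\alpha=\alpha_0$, the measure $\nu$ above is defined. For a unit vector $u\in H(D(\zeta,t))$ we have $\|Su\|\le Ct$, and $|\operatorname{Im}\langle Su,u\rangle|\le Ct\omega(t)$ by the two-sided form of (5). Now (9) follows from (8) and (4) with $r=ct/\omega(t)$. For (10), apply (4) to the touching disc, for which the parameter $t$ of Lemma 4 is $0$. ∎

## 5. Sufficiency in Theorem 1

Assume (2). We show that no nonzero measure $\nu$ satisfies (9) and (10). The idea is that the touching points are too numerous to be avoided. We count them by sliding parabolas, as in Alexandrov's maximum principle.

Suppose that such a $\nu$ exists. After a rigid motion, $\Gamma$ coincides in some open rectangle with the graph of a function $\varphi:\mathbb R\to\mathbb R$, where $|\varphi'|\le1$ and $|\varphi'(x)-\varphi'(x')|\le C\omega(|x-x'|)$. We may assume that, for some dyadic interval $I_0$, the arc over $I_0$ has positive measure and its closure lies in the rectangle. We identify this arc with $I_0$.

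For $r>0$ and $y\in\mathbb R$, let $\xi_r(y)$ be the smallest minimizer of
$$x\mapsto\varphi(x)+\frac{(x-y)^2}{2r}.$$
A parabola with second derivative $-1/r$ touches the graph from below at $\xi_r(y)$. The region under this parabola contains a disc of radius $r$ tangent at the same point. So, after decreasing $r_0$, (10) holds at every point $\xi_r(y)\in I_0$ with $r\le r_0$.

Let $\sigma_r$ be the image of Lebesgue measure under $\xi_r$. Since $y=\xi_r+r\varphi'(\xi_r)$, every interval $J$ satisfies
$$\sigma_r(J)\le|J|+Cr\,\omega(|J|). \tag{11}$$
In the other direction, for a small constant $c_1$,
$$\sigma_r(I)\ge|I|/4\qquad\text{whenever }r\,\omega(|I|)\le c_1|I|. \tag{12}$$
Indeed, let $x_0$ be the midpoint of $I$ and let $|y-x_0-r\varphi'(x_0)|\le|I|/8$. The value of the minimized function at $x_0+v$ exceeds its value at $x_0$ by at least
$$\frac{|v|}r\Big(\frac{|v|}2-\frac{|I|}8-Cr\,\omega(|v|)\Big).$$
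This is positive for $|v|\ge|I|/2$, so $\xi_r(y)\in I$.

Put $\omega_n=\omega(2^{-n})$ and $\varepsilon_n=2^{-n}/\omega_n^2$. Condition (2) says that $\sum\varepsilon_n=\infty$. For $2^{-n}\le|I_0|$, let $K_n$ be the largest density $\nu(J)/|J|$ of a dyadic interval $J\subset I_0$ of length $2^{-n}$. The sequence $K_n$ is positive and nondecreasing, and $K_n\varepsilon_n\le C$ by (9).

**Lemma 6.** *There are $\vartheta\in[1/2,1)$, $k_0$ and $C_1$ with the following property. If $k_0\le k\le k'$ and $\vartheta M<K_k\le K_{k'}\le M$, then $\sum_{n=k}^{k'}\varepsilon_n\le C_1/M$.*

*Proof.* Choose a dyadic $I\subset I_0$ of length $2^{-k}$ with $\nu(I)>\vartheta M|I|$. For $k\le n\le k'$ we have $M\le2K_n$, so $M\varepsilon_n\le C$.

Put $r_n=A\omega_n/M$, where $A$ is a large constant. As $M\ge\nu(I_0)/|I_0|$, we have $r_n\le r_0$ if $k_0$ is large. Call a dyadic interval $J\subset I$ of length $2^{-n}$ *touched* if $\sigma_{r_n}(J)>0$. By (10), a touched interval satisfies
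$$\frac{\nu(J)}{|J|}\le C\Big(\frac{M^2\varepsilon_n}{A^2}+\frac MA\Big)\le\frac M2,$$
provided $A$ is large enough. We fix such an $A$.

Call $n\in[k,k']$ *good* if $r_n\omega_k\le c_12^{-k}$. Since
$$r_n\omega_k2^k\le \frac{A}{M\varepsilon_n}\,2^{-(1-\alpha_1)(n-k)},$$
the sum of $M\varepsilon_n$ over the remaining $n$ is bounded by a constant. It therefore suffices to show that $\Sigma:=\sum_{n\text{ good}}M\varepsilon_n$ is less than $1$. Suppose that $\Sigma\ge1$.

For good $n$ define
$$f_n=M\varepsilon_n\sum_{J\subset I,\ |J|=2^{-n}}\frac{\sigma_{r_n}(J)}{|J|}\,\mathbf 1_J .$$
By (11) and (12), $\int f_n\asymp M\varepsilon_n|I|$. Let $n\le n'$ be good. By (11), the mean of $f_{n'}$ over a dyadic interval of length $2^{-n}$ is at most
$$CM\varepsilon_{n'}\Big(1+\frac{\omega_{n'}}{M\varepsilon_n\omega_n}\Big).$$
Since $f_n$ is constant on such intervals,
$$\int f_nf_{n'}\le C|I|\big(M^2\varepsilon_n\varepsilon_{n'}+M\varepsilon_{n'}2^{-\alpha_0(n'-n)}\big).$$
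Thus $f=\sum f_n$ satisfies $\int f\ge\Sigma|I|/4$ and $\int f^2\le C\Sigma^2|I|$. By the Cauchy–Schwarz inequality, the touched intervals cover a subset of $I$ of measure at least $c|I|$.

The maximal touched intervals are disjoint and have density at most $M/2$. The rest of $I$ consists of dyadic intervals of length $2^{-k'}$, which have density at most $M$. Hence $\nu(I)\le(1-c/2)M|I|$. This is a contradiction if we take $\vartheta=\max(1/2,\,1-c/2)$. ∎

For each integer $j$, the indices $n\ge k_0$ with $\vartheta^{1-j}<K_n\le\vartheta^{-j}$ are consecutive. By Lemma 6, the sum of $\varepsilon_n$ over them is at most $C_1\vartheta^j$. The values of $j$ that occur are bounded below, so $\sum\varepsilon_n<\infty$. This contradicts (2). By Lemma 5, every curve of class $C^{1,\omega}$ is a Stampfli curve. ∎

## 6. Necessity in Theorem 1

For $z\in\Gamma$ put $W_\lambda(z)=|z-\lambda|^2-d(\lambda)^2\ge0$. If $\zeta\in\Gamma$ is nearest to $\lambda$, then
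$$W_\lambda(z)=|z-\zeta|^2-2\operatorname{Re}\big((z-\zeta)\overline{(\lambda-\zeta)}\big). \tag{13}$$
When $\Gamma$ is $C^1$, the last term has modulus $2d(\lambda)$ times the distance from $z$ to the tangent line at $\zeta$.

**Lemma 7.** *Let $\mu$ be a finite positive measure on $\Gamma$ whose support has at least two points. Suppose that for some $d_0>0$, whenever $0<d(\lambda)\le d_0$,*
$$W_\lambda>0\ \text{ on }\operatorname{supp}\mu,\qquad d(\lambda)^2\int\frac{d\mu}{W_\lambda}\le C. \tag{14}$$
*Then there is a non-normal $T$ with $\sigma(T)=\operatorname{supp}\mu$ satisfying (1) on $\mathbb C\setminus\Gamma$.*

*Proof.* Give $L^2(\mu)$ the equivalent norm $\|u\|^2=\int|u|^2d\mu+\epsilon|\int u\,d\mu|^2$, and let $T$ be multiplication by $z$. Spectral subspaces of disjoint sets of positive measure are not orthogonal, so $T$ is not normal. With $d=d(\lambda)$,
$$\|(T-\lambda)u\|^2-d^2\|u\|^2=\int W_\lambda|u|^2d\mu+\epsilon\Big(\Big|\int(z-\lambda)u\,d\mu\Big|^2-d^2\Big|\int u\,d\mu\Big|^2\Big).$$
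If $d\le d_0$, then (14) gives $d^2|\int u\,d\mu|^2\le C\int W_\lambda|u|^2d\mu$.

Now let $d\ge d_0$. By compactness, $|z-\lambda|-d(\lambda)\ge c$ for $z\in\operatorname{supp}\mu$ when $d(\lambda)=d_0$. This persists for $d(\lambda)>d_0$, because $|z-\lambda|-d(\lambda)$ does not increase as $\lambda$ moves straight towards $z$. Hence $W_\lambda\ge cd$ on $\operatorname{supp}\mu$. Since $|\lambda|=d+O(1)$, the term in parentheses is at least $-Cd\int|u|^2d\mu$.

In both cases the right side is nonnegative for a fixed small $\epsilon$. ∎

Adding a normal direct summand with spectrum $\Gamma$ gives $\sigma(T)=\Gamma$ and equality in (1). It thus suffices to construct $\Gamma$ and $\mu$ satisfying (14).

Our curve is a deterministic analogue of the graph of integrated Brownian motion. The construction was suggested by Sinai's theorem [11] that the set where this graph meets its supporting parabolas has dimension $1/2$.

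**The curve.** Assume that the integral in (2) converges. Replacing $\omega$ by $\min(\omega/\omega(1),t^{5/11})$, we may assume that $\omega(1)=1$ and $\omega(t)\le t^{5/11}$.

Fix a large integer $m$, and put $\eta_n=m^{-n}$. Let $\ell_0=1$ and $\ell_n=\ell_{n-1}/q_n$, where
$$q_n=m+4j_n(m-1)$$
and $j_n\ge1$ is the largest integer for which $\omega(\ell_n)\ge\eta_n$. Such an integer exists if $(5m)^{\alpha_1}\le m$. By maximality and the regularity of $\omega$, we have $\eta_n\le\omega(\ell_n)\le2\eta_n$, and the $q_n$ are bounded. Consequently
$$\sum_n\ell_n/\eta_n^2<\infty. \tag{15}$$
The intervals $[i\ell_n,(i+1)\ell_n)$, $i\in\mathbb Z$, are the *cells of generation $n$*. Each has $q_{n+1}$ *children*.

We define continuous $2$-periodic functions $g_n$, linear on the cells of generation $n$, which rise or fall by $\eta_n$ on each such cell. Start with $g_0(i)=(-1)^i/2$. On a cell where $g_{n-1}$ rises, let $g_n$ have the same values at the endpoints, and let its increments over the children have the signs in the word
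$$(+\,\mathsf B)^{m-1}+,\qquad\mathsf B=(+-)^{j_n}(-+)^{j_n}.$$
On a falling cell use the opposite signs. We call the $m-1$ copies of $\mathsf B$ *blocks*, and the other $m$ children *separators*.

The word is a palindrome, so $g_n$ and $g_{n-1}$ have the same mean on the cell. They also have the same range there. Hence $g=\lim g_n$ exists and $|g|\le1/2$. On each cell of generation $n$, it has oscillation $\eta_n$ and the same mean as $g_n$. In particular $|g(x)-g(x')|\le C\omega(|x-x'|)$.

Put $\varphi(x)=\int_0^xg$, which is $2$-periodic. Let $\Gamma$ be a Jordan curve of class $C^{1,\omega}$ obtained by closing up the graph of $\varphi$ over $[-1,3]$ with a smooth arc.

**Parabolas under the graph.** Fix a large integer $L$ and put $r=\eta_L$. Let $k$ be the least integer with $\ell_k\le r\eta_{k+1}/10$. Then $\ell_k\asymp r\eta_k$, and $k\le L$ for large $L$ by (15). The constants below do not depend on $L$.

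A quadratic polynomial $p$ is *admissible* if $-1/r\le p''<0$ and $p\le\varphi$ on $\mathbb R$. For $n\ge k$, the derivative $p'$ varies by at most $\eta_{n+1}/10$ on any interval of length $\ell_n$. A point $x$ is *$n$-active* for $p$ if
$$\varphi(x)-p(x)\le h_n:=\ell_n\eta_n.$$

**Lemma 8.** *There is a constant $C_0$, independent of $m\ge9$, with the following property. Let $I$ be a cell of generation $n\ge k$, and let $Y$ be an interval of length $\eta_{n+1}$. The points $x\in I$ that are $(n+1)$-active for some admissible $p$ with $p'(x)\in Y$ meet at most $C_0$ children of $I$.*

*Proof.* Rescale so that $\ell_{n+1}=\eta_{n+1}=1$. Let $x$ be such a point, and put $f=\varphi-p\ge0$. Then $f(x)\le1$, and $|f'-f'(x)|\le3$ on $[x-1,x+1]$. Since $f(x\pm1)\ge0$, it follows that $|f'(x)|\le4$. Thus $g(x)$ lies in a fixed interval of length $9$. Moreover, $f(x_1)\le8$, where $x_1$ is the left endpoint of the child containing $x$.

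Suppose that $x_-<x_1<x_+$ in $\overline I$, and that the mean of $g$ over $[x_-,x_1]$ exceeds its mean over $[x_1,x_+]$ by at least $1/2$. Let $D=\min|x_\pm-x_1|$. The mean of $f'$ over the first interval is at most $8/D$, and over the second it is at least $-8/D$. Hence $1/2\le16/D+1/10$, that is, $D\le40$.

If $I$ is a falling cell, take for $x_\pm$ its endpoints. On $I$, the function $g$ differs from its linear interpolant by at most $2$. So the difference of the means is at least $m/2-4\ge1/2$, and $x_1$ is within $40$ of an endpoint of $I$.

If $I$ is a rising cell, measure $g$ from its value at the left endpoint. In the $i$th block, $g$ has mean $i+1/2$ on each child of the first half, and mean $i-1/2$ on each child of the second half. So if $x_1$ is interior to a block, we may take for $x_\pm$ the endpoints of that block. Thus $x$ lies in a separator, or within $41$ of an end of a block. Finally, $|g-i|\le1$ on the $i$th block and on the adjacent separators. The restriction on $g(x)$ leaves at most $12$ values of $i$. ∎

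From now on $m$ is fixed, with $m\ge162\,C_0^2$.

**Lemma 9.** *For $n\ge k$, let $\mathcal N_n$ be the number of cells of generation $n$ in $[0,2)$ containing a point that is $n$-active for some admissible polynomial. Then $\mathcal N_n\le C/(r\eta_n)$.*

*Proof.* For $n=k$ this follows from $\ell_k\asymp r\eta_k$.

For $y\in\mathbb R$, let $p_y$ be the highest admissible polynomial of the form $\text{const}-(x-y)^2/2r$, and let $\xi(y)$ be the first point where it touches $\varphi$. Then $|\xi(y)-y|\le1/2$. If $x_0$ is active for $p$, subtract a multiple of $(x-x_0)^2$ to make the second derivative $-1/r$, and then raise the result. This shows that $x_0$ is active for some $p_y$.

For a cell $I$ of generation $n$, let $Y_I$ be the set of $y$ such that $I$ contains an $(n+1)$-active point $x$ for $p_y$. Comparing $p_y$ and $p_{y'}$ at $x$ and at $\xi(y')$ gives
$$(y'-y)\big(x-\xi(y')\big)\le rh_{n+1}\qquad(y'\in\mathbb R).$$
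So if $y'$ lies between two points of $Y_I$, farther than $r\eta_{n+1}$ from both, then $\xi(y')$ lies in the concentric interval $3I$. Therefore
$$\operatorname{diam}Y_I\le|\xi^{-1}(3I)|+2r\eta_{n+1}.$$
Since $p_y'(x)=(y-x)/r$, Lemma 8 shows that at most $C_0\big(4+|\xi^{-1}(3I)|/(r\eta_{n+1})\big)$ children of $I$ are counted in $\mathcal N_{n+1}$. The sum of $|\xi^{-1}(3I)|$ over $I\subset[0,2)$ is at most $15$. Hence
$$\mathcal N_{n+1}\le4C_0\mathcal N_n+\frac{15C_0}{r\eta_{n+1}},$$
and the lemma follows because $4C_0/m\le1/2$. ∎

**Lemma 10.** *There are $2$-periodic Borel sets $Z_L$, with $\sum_L|Z_L\cap[0,2)|<\infty$, which have the following properties. For every admissible $p$ we have $\varphi-p>h_L$ off $Z_L$. Moreover, for every fixed $A$ and every interval $V$ of length $A\ell_k$,*
$$\int_{V\setminus Z_L}\frac{dx}{\varphi-p}\le\frac{C_A}r. \tag{16}$$

*Proof.* For $1\le i\le(L-k)/3$, put $n=L-i$ and $n'=L-3i$. Call $x$ *$i$-central* if, for some admissible $p$, the point $x$ and two points $x_-\le x-2\ell_{n'}$ and $x_+\ge x+2\ell_{n'}$ are all $n$-active.

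Let $x,\tilde x$ be $i$-central points in the same cell $I$ of generation $n'$, with polynomials $p,\tilde p$. By symmetry we may assume that $p-\tilde p$ is concave. The function $p-\tilde p+h_n$ is nonnegative at $x_\pm$, hence on $3I$, and it is at most $2h_n$ at $\tilde x$. By concavity it is at most $4h_n$ on $I$, and
$$|p'-\tilde p'|\le4h_n/\ell_{n'}\le4\eta_n\quad\text{on }I.$$
So on any subcell of $I$ of generation $j\in[n',n)$, the derivatives of all these polynomials take values in one interval of length $9\eta_{j+1}$. Applying Lemma 8 in each generation, we find that the $i$-central points of $I$ meet at most $(9C_0)^{2i}$ cells of generation $n$. By Lemma 9, the total length of such cells in a period is at most
$$C(9C_0)^{2i}\frac{\ell_n}{\eta_L\eta_{n'}}=C\Big(\frac{81C_0^2}m\Big)^i\frac{\ell_n}{\eta_n^2}\le C\,2^{-i}\frac{\ell_{L-i}}{\eta_{L-i}^2}.$$

Let $Z_L$ be the union of all these cells, together with the cells of generation $L$ that contain an $L$-active point for some admissible polynomial. The latter have total length at most $C\ell_L/\eta_L^2$ in a period. By (15), the lengths $|Z_L\cap[0,2)|$ are summable.

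Now fix $p$, and let $n=L-i$ with $k\le n<L$. We claim that the $n$-active points for $p$ in $V\setminus Z_L$ meet at most $C_AC_0^{2i}$ cells of generation $n$.

If $L-3i\ge k$, these points are not $i$-central. So they lie within $2\ell_{L-3i}$ of the first or the last $n$-active point for $p$, and they meet a bounded number of cells of generation $L-3i$. If $L-3i<k$, they meet at most $A+2$ cells of generation $k$. In either case at most $2i$ further generations remain, and each multiplies the count by at most $C_0$, by Lemma 8. This proves the claim.

Splitting the integral according to the size of $\varphi-p$, we get
$$\int_{V\setminus Z_L}\frac{dx}{\varphi-p}\le\frac{|V|}{h_k}+C_A\sum_{i=1}^{L-k}C_0^{2i}\frac{\ell_{L-i}}{h_{L-i+1}}\le\frac{C_A}r\sum_{i\ge0}\Big(\frac{C_0^2}m\Big)^i.\qquad ∎$$

**End of the proof.** The function $-\varphi$ arises from the same construction, started from $-g_0$. Let $Z_L'$ be the corresponding sets. For large $L_0$, there is a compact set $F\subset[0,2)$ of positive length that misses $Z_L\cup Z_L'$ for all $L\ge L_0$. Let $\mu$ be the image of Lebesgue measure on $F$ under $z(x)=x+i\varphi(x)$. We verify (14) for small $d=d(\lambda)$.

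If $\lambda$ is at distance at least $2d$ from $\operatorname{supp}\mu$, then $W_\lambda\ge3d^2$ there and (14) is clear. Otherwise a nearest point of $\Gamma$ has the form $\zeta=z(x_0)$. By symmetry, assume that $\lambda$ is below the graph. Choose $L$ with $2r\le d<2mr$, where $r=\eta_L$, and let $V$ be the interval of length $A\ell_k$ centered at $x_0$.

Since $\omega(\ell_k)/\ell_k\asymp1/d$, a large fixed $A$ ensures that
$$|\varphi(x)-\varphi(x_0)-g(x_0)(x-x_0)|\le\frac{(x-x_0)^2}{8d},\qquad x\notin V. \tag{17}$$
By (13), $W_\lambda(z(x))\ge(x-x_0)^2/2$ off $V$. The contribution of $F\setminus V$ to (14) is therefore at most $Cd^2/\ell_k\le C\ell_k/\eta_k^2\le C$.

Over $V$, which is much shorter than $d$, the upper half of the circle $|z-\lambda|=d$ is the graph of a function $\varphi_0\le\varphi$. Let $p_0$ be its second order Taylor polynomial at $x_0$. As $|g|\le1/2$, we have $1/d\le-p_0''\le1/r$. Also $|\varphi_0-p_0|\le C\ell_k^3/d^2$ on $V$.

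The bound $\omega(t)\le t^{5/11}$ gives $\ell_k\le Cr^{11/6}$ and $\ell_L\ge r^{11/5}$. Hence, for small $d$,
$$|\varphi_0-p_0|\le Cr^{7/2}\le\tfrac14r^{16/5}\le\tfrac14h_L\quad\text{on }V.$$
Together with (17), this shows that $p=p_0-h_L/4$ is admissible. On $F\cap V$ we have $\varphi-p>h_L$, and so
$$W_\lambda(z(x))=(\varphi-\varphi_0)(\varphi+\varphi_0-2\operatorname{Im}\lambda)\ge d\,(\varphi-\varphi_0)\ge\frac d2(\varphi-p)>0.$$
By (16), the contribution of $F\cap V$ to (14) is at most $Cd/r\le C$. Lemma 7 now completes the proof of Theorem 1. ∎

## 7. The size of the spectrum

*Proof of Theorem 3, part 1.* We may assume that $\sigma(T)$ has length zero. By Theorem A, $T=XNX^{-1}$ with $N$ normal. Only the one-sided form of (5) is available, and we first recover the other side. The argument is modeled on the partition proof of Putnam's inequality for positive commutators; cf. [9].

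Orient $\gamma:[0,\Lambda)\to\Gamma$ so that $i\gamma'$ points outwards. Put $A=X\gamma^{-1}(N)X^{-1}$ and $\|u\|_0=\|X^{-1}u\|$. Let $I$ be a small interval obtained from $[0,\Lambda)$ by repeated bisection, let $s\in I$, and put $S=(T-\gamma(s))/\gamma'(s)$. By the functional calculus,
$$\|Su-(A-s)u\|\le C|I|^{1+\alpha}\|u\|,\qquad u\in H(\gamma(I)). \tag{18}$$
By (5) and (18), there is a constant $C_1$ such that the quadratic form
$$P(u)=C_1|I|^{1+\alpha}\|u\|_0^2-\operatorname{Im}\langle Au,u\rangle$$
is nonnegative on $H(\gamma(I))$.

Let $b(I)\ge0$ be the least number such that $-\operatorname{Im}\langle Au,u\rangle\le b(I)\|u\|_0^2$ on this subspace. Write $u=u_1+u_2$ according to the halves $I_1,I_2$ of $I$. Then $\|u\|_0^2=\|u_1\|_0^2+\|u_2\|_0^2$ and $P(u)^{1/2}\le P(u_1)^{1/2}+P(u_2)^{1/2}$. The Cauchy–Schwarz inequality gives
$$b(I)\le b(I_1)+b(I_2)+C_1|I|^{1+\alpha}.$$
We always have $b(J)\le C|J|$, and $b(J)=0$ if $\gamma(J)$ misses $\sigma(T)$. Iterating, and using that $\sigma(T)$ is compact and has length zero, we obtain $b(I)\le C|I|^{1+\alpha}$.

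By (18), it follows that $|\operatorname{Im}\langle Su,u\rangle|\le C|I|^{1+\alpha}\|u\|^2$ on $H(\gamma(I))$. Now apply (4), with $t=|I|$ and $r=ct^{1-\alpha}$, and then (8). This gives $\nu(\gamma(I))\le C|I|^{2\alpha}$ for a nonzero measure $\nu$ on $\sigma(T)$. Hence $\mathcal H^{2\alpha}(\sigma(T))>0$. If $\alpha\ge1/2$, this contradicts the assumption that the length is zero. ∎

*Proof of part 2.* We transplant a contraction, as in [5, Example 3]. Let $F\subset\Gamma$ be compact and of positive length, and let $\phi:\mathbb D\to\Omega$ be a Riemann map. It extends to a bi-Lipschitz map of the closures, so $F'=\phi^{-1}(F)$ has positive measure.

Give $L^2(F')\subset L^2(\mathbb T)$ the equivalent norm
$$\|u\|^2=\|u\|_{L^2}^2+\sum_{n<0}|\hat u(n)|^2.$$
Multiplication by $z$ is an operator $A$ with $\|Au\|^2=\|u\|^2-|\hat u(-1)|^2$. It is a contraction which is similar to a unitary operator but is not unitary.

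The operator $T=\phi(A)$ is similar to a normal operator with spectrum in $F$, which gives the estimate inside $\Omega$. Von Neumann's inequality gives (1) outside. If $T$ were normal, the subspaces $L^2(B)$ for disjoint sets $B\subset F'$ would be orthogonal, and $A$ would be unitary. So $T$ is not normal. It remains to add a normal summand with spectrum $F$. ∎

*Proof of part 3.* Let $F\subset[0,1]$ be the two-piece self-similar Cantor set with ratio $2^{-1/(2\alpha)}$. The measure $\mu=\mathcal H^{2\alpha}|_F$ is finite and nonzero, and $\mu(D(z,t))\le Ct^{2\alpha}$.

Take $\chi\in C_c^\infty(0,1)$ assuming both signs, with $|\chi'|\le1/2$, and let $\chi_J$ be its affine transplant to an interval $J$. Put
$$\varphi=\sum_J|J|^{1+\alpha}\chi_J,$$
the sum being over the Whitney intervals of $\mathbb R\setminus F$ of length at most $1$. Then $\varphi\in C^{1+\alpha}$, $|\varphi'|\le1/2$, and $\varphi=0$ on $F$. Close up its graph over $[-1,2]$ to a curve $\Gamma$ of class $C^{1+\alpha}$.

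The set $F$ is porous. So for $x\in F$ and $0<t\le1$, each of the intervals $(x-t,x)$ and $(x,x+t)$ contains points where $\varphi\ge ct^{1+\alpha}$ and points where $\varphi\le-ct^{1+\alpha}$.

We verify (14). As before, we may assume that $d=d(\lambda)$ is small and that $\lambda$ is within $2d$ of $F$. Let $\zeta\in\Gamma$ be nearest to $\lambda$, and put $\ell=d^{1/(1-\alpha)}$. Since $\lambda-\zeta$ is normal to the graph and $|\operatorname{Im}\zeta|\le Cd^{1+\alpha}$, we have $|\operatorname{Im}\lambda|\ge d/2$.

Given $x\in F$, choose $x'$ within $t$ of $x$ so that $(x'-x)(\operatorname{Re}\lambda-x)\ge0$ and $\varphi(x')\operatorname{Im}\lambda\ge cd\,t^{1+\alpha}$. Then
$$0\le W_\lambda(x'+i\varphi(x'))\le W_\lambda(x)+2t^2-cd\,t^{1+\alpha}.$$
Taking $t$ to be a small multiple of $\ell$, we get $W_\lambda(x)\ge c\ell^2$. By (13), also $W_\lambda(x)\ge|x-\zeta|^2-Cd|x-\zeta|^{1+\alpha}$. Together these give $W_\lambda(x)\ge c(\ell^2+|x-\zeta|^2)$. Hence
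$$d^2\int\frac{d\mu}{W_\lambda}\le Cd^2\ell^{2\alpha-2}=C,$$
and Lemma 7 provides the required operator, with spectrum $F$. ∎

## 8. Some comments and examples

**Example 1.** The curve in the last proof shows that Theorem 2 is sharp. There are $O(2^{2\alpha n})$ Whitney intervals of length $2^{-n}$. Write $\varphi'=g_1+g_2$, where $g_1$ comes from the intervals with $|J|\le h$. Then $\|g_1\|_{L^2}^2\le Ch$ and $\|g_2'\|_{L^2}^2\le C/h$. It follows that
$$\int|\tau(s+h)-\tau(s)|^2ds=O(|h|).$$
In particular $\gamma\in H^s$ for every $s<3/2$, and yet $\Gamma$ is not a Stampfli curve.

**Example 2.** Lévy's modulus of continuity for Brownian motion, $\omega(t)=(t\log(1/t))^{1/2}$, satisfies (2). So a piece of the graph of integrated Brownian motion, closed up by a smooth arc, is almost surely a Stampfli curve. A larger power of the logarithm would admit counterexamples.

The operator in Lemma 7 is unitarily equivalent to $G^{1/2}NG^{-1/2}$, where $N$ is normal and $G-I$ has rank one. Thus the counterexamples in Theorem 1 and in part 3 of Theorem 3 differ from normal operators by operators of rank at most two.

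Theorem 1 is a statement about classes of curves. For an individual curve, Lemma 7 gives an obstruction of capacity type, and its proof works for any compact set in place of $\Gamma$. We have not obtained a geometric condition on a single curve which is both necessary and sufficient for it to be a Stampfli curve.
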